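\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aHL}{\textsf{aHL}}
\newcommand{\rn}[1]{\textnormal{[\textsc{#1}]}}
\newcommand{\prule}[3]{\inferrule*[right=\rn{#1}]{#2}{#3}}
\newcommand{\ahl}[4]{\vdash_{#4} #1 : #2 \Longrightarrow #3}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\Ex}[1]{\mathbb{E}_{#1}}
\newcommand{\bad}[1]{\overline{#1}}
\newcommand{\State}{\mathsf{State}}
\newcommand{\Skip}{\mathsf{skip}}
\newcommand{\Abort}{\mathsf{abort}}
\newcommand{\Rand}[2]{#1 \stackrel{\$}{\leftarrow} #2}
\newcommand{\Cond}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
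\newcommand{\While}[2]{\mathsf{while}\ #1\ \mathsf{do}\ #2}
\newcommand{\Adv}{\mathcal{A}}
\newcommand{\argf}{\mathbf{arg}_f}
\newcommand{\resf}{\mathbf{res}_f}

\title{A short soundness proof for the union bound logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof that the union bound logic \aHL{} of
  Barthe, Gaboardi, Gr\'egoire, Hsu and Strub is sound. The idea is to move the
  failure index of a loop into a real-valued invariant. The loop rule and the
  frame rule then follow from the same elementary lemma, and each remaining rule
  takes a line or two. The proof needs no induction on the iteration bound, no
  host logic and no categorical model.

  We cover all thirteen rules, including those for internal and external calls.
  As originally printed, the rule for internal calls omits a necessary side
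  condition; we supply the weakest one. The argument also applies to loops whose
  variant decreases only on average.
\end{abstract}

\section{Introduction}

Many guarantees for randomized algorithms say that the output is good unless
some unlikely event occurs. A common way to prove such a guarantee is to list
the things that can go wrong and to add up their probabilities:
\[
  \textstyle \Pr[B_1 \cup \dots \cup B_n] \le \Pr[B_1] + \dots + \Pr[B_n] .
\]
Barthe, Gaboardi, Gr\'egoire, Hsu and Strub~\cite{BGGHS16} turned this style of
argument into a Hoare logic, \aHL. Its assertions are ordinary formulas about
memories, and probability enters only through the index of a judgment
\[
  \ahl{c}{\Phi}{\Psi}{\beta} .
\]
The index bounds the chance that $c$, started in $\Phi$, ends outside $\Psi$.
The main theorem of~\cite{BGGHS16} is that derivable judgments do have this
meaning.

The original proof works directly with output distributions, and loops enter it
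twice. For the loop rule, it unfolds the limit that defines the loop, argues by
induction on the iteration bound $k$, and repeats the calculation for sequencing
at each step. For the frame rule, it needs a separate lemma on the supports of
all commands, loops included. Later treatments place the logic inside a larger
framework, such as a more expressive logic, a categorical model or an algebraic
theory (see \S\ref{sec:related}).

In this paper we observe that one fact about loops is enough: \emph{a quantity
that does not grow on average under the body does not grow on average under the
loop}. Let $\bad\Phi$ be $0$ on memories satisfying $\Phi$ and $1$ on the rest.
The frame rule comes from applying this fact to $\bad\Phi$. The loop rule, with
invariant $\Phi$, variant $e_v$ and index $\beta$ per iteration, comes from
applying it to
\[
  h = \min\bigl(1,\ \bad\Phi + \beta\, e_v\bigr) .
\]
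Indeed, an iteration adds at most $\beta$ to the first summand on average, and
takes at least $\beta$ from the second. We never count iterations, and the bound
$k$ appears only when we evaluate $h$ at the initial memory.

The fact itself is a standard induction principle for expected
values~\cite{Park69,Kozen85,MMS96}, and we include its two-line proof. Our
contribution is the resulting soundness argument, which assumes only that
non-negative series can be rearranged and satisfy monotone convergence.

\section{The union bound logic}\label{sec:logic}

We begin by recalling the language and the proof system of~\cite{BGGHS16}, and
then state the theorem.

\subsection{Language}

Commands are generated by the grammar
\[
\begin{array}{r@{\ \ }l@{\qquad}l}
  c ::= & \Skip \mid x \leftarrow e \mid \Rand{x}{d(e)}
          \mid x \leftarrow \Adv(e) & \text{atomic commands}\\
  \mid  & c; c \mid \Cond{e}{c}{c} \mid \While{e}{c} & \text{control flow}\\
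  \mid  & x \leftarrow f(e) & \text{internal call.}
\end{array}
\]
Expressions $e$ are typed and have no side effects, $d$ names a family of
discrete sub-distributions, and $\Adv$ names an external procedure. An internal
procedure $f$ has a formal argument $\argf$, a body $c$ and a return expression
$r$. The call $x \leftarrow f(e)$ behaves as its \emph{unfolding}
\[
  \argf \leftarrow e;\ c;\ x \leftarrow r .
\]
Procedures are not recursive, so all calls can be unfolded. A command
\emph{modifies} $x$ if $x$ is the target of some atomic command in its complete
unfolding.

A memory $m \in \State$ gives values to the program variables and to an external
state, which no expression can read. A command maps $m$ to a discrete
sub-distribution $\sem{c}(m)$, that is, a non-negative function on $\State$ with
total mass at most $1$. We call the memories of positive mass the \emph{outputs}
of $c$ from $m$.

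The command $\Skip$ returns $m$, and $x \leftarrow e$ returns $m$ with $x$ set to
the value of $e$. Sampling draws the new value of $x$ from $d(e)$. An external
call draws the new value of $x$ and the new external state from an arbitrary
sub-distribution, depending on the argument and the old external state. A
conditional runs the branch selected by its guard, and
\[
  \textstyle
  \sem{c;c'}(m)(m'') = \sum_{m'} \sem{c}(m)(m') \cdot \sem{c'}(m')(m'') .
\]
Finally, for $w = \While{e}{c}$, the sub-distribution $\sem{w}(m)$ is the limit
of the pointwise increasing sequence $\sem{w_n}(m)$, where
\[
  w_0 = \Cond{e}{\Abort}{\Skip}, \qquad
  w_{n+1} = \Cond{e}{(c; w_n)}{\Skip},
\]
and the auxiliary command $\Abort$ has no outputs.

\subsection{Logic}

Assertions are first-order formulas over the program variables, with their usual
interpretation in a single memory. Indices are non-negative real constants.

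\begin{definition}[Validity]
  We call $\ahl{c}{\Phi}{\Psi}{\beta}$ \emph{valid} when
  $\Pr_{\sem{c}(m)}[\neg\Psi] \le \beta$ for all $m \models \Phi$.
\end{definition}

\begin{figure}[t]
\small
\begin{mathpar}
  \prule{Skip}{ }{\ahl{\Skip}{\Phi}{\Phi}{0}}
  \and
  \prule{Assn}{ }{\ahl{x \leftarrow e}{\Phi[e/x]}{\Phi}{0}}
  \and
  \prule{Rand}
    {\forall m \models \Phi.\
      \textstyle\Pr_{\sem{\Rand{x}{d(e)}}(m)}[\neg\Psi] \le \beta}
    {\ahl{\Rand{x}{d(e)}}{\Phi}{\Psi}{\beta}}
  \and
  \prule{Seq}
    {\ahl{c}{\Phi}{\Phi'}{\beta} \\ \ahl{c'}{\Phi'}{\Phi''}{\beta'}}
    {\ahl{c;c'}{\Phi}{\Phi''}{\beta+\beta'}}
  \and
  \prule{If}
    {\ahl{c}{\Phi \land e}{\Psi}{\beta} \\
     \ahl{c'}{\Phi \land \neg e}{\Psi}{\beta}}
    {\ahl{\Cond{e}{c}{c'}}{\Phi}{\Psi}{\beta}}
  \and
  \prule{While}
    {e_v : \mathbb{N} \\ \models \Phi \land e_v \le 0 \to \neg e \\
     \ahl{c}{\Phi}{\Phi}{\beta} \\\\
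     \forall \eta > 0.\ \ahl{c}{\Phi \land e \land e_v = \eta}{e_v < \eta}{0}}
    {\ahl{\While{e}{c}}{\Phi \land e_v \le k}{\Phi \land \neg e}{k \cdot \beta}}
  \and
  \prule{Call}
    {\text{$f$ has body $c$ and returns $r$} \\
     \ahl{c}{\Phi}{\Psi[r/\resf]}{\beta}}
    {\ahl{x \leftarrow f(e)}{\Phi[e/\argf]}{\Psi[x/\resf]}{\beta}}
  \and
  \prule{Ext}{ }{\ahl{x \leftarrow \Adv(e)}{\forall v.\ \Psi[v/x]}{\Psi}{0}}
  \and
  \prule{Frame}
    {\text{$c$ modifies no free variable of $\Phi$}}
    {\ahl{c}{\Phi}{\Phi}{0}}
  \and
  \prule{Weak}
    {\models \Phi' \to \Phi \\ \models \Psi \to \Psi' \\ \beta \le \beta' \\
     \ahl{c}{\Phi}{\Psi}{\beta}}
    {\ahl{c}{\Phi'}{\Psi'}{\beta'}}
  \and
  \prule{And}
    {\ahl{c}{\Phi}{\Psi}{\beta} \\ \ahl{c}{\Phi}{\Psi'}{\beta'}}
    {\ahl{c}{\Phi}{\Psi \land \Psi'}{\beta+\beta'}}
  \and
  \prule{Or}
    {\ahl{c}{\Phi}{\Psi}{\beta} \\ \ahl{c}{\Phi'}{\Psi}{\beta}}
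    {\ahl{c}{\Phi \lor \Phi'}{\Psi}{\beta}}
  \and
  \prule{False}{ }{\ahl{c}{\Phi}{\bot}{1}}
\end{mathpar}
\caption{The rules of \aHL~\cite{BGGHS16}. In \rn{Ext}, $v$ is fresh;
  \rn{Call} is subject to~\eqref{eq:side}.}
\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} lists the rules. One of them needs a comment. In
\rn{Call}, where $\resf$ stands for the returned value, the final assignment to
$x$ must not destroy the postcondition:
\begin{equation}\label{eq:side}
  \models \Psi[r/\resf] \to \Psi[x/\resf][r/x] . \tag{$\dagger$}
\end{equation}
This is automatic under the usual convention that $x$ is not free in $\Psi$. No
condition is printed in~\cite{BGGHS16}, but the proof there needs it too.
Appendix~\ref{app:call} shows that the rule is unsound without a side condition,
and that \eqref{eq:side} is the weakest one.

\begin{theorem}[Soundness, {\cite{BGGHS16}}]\label{th:sound}
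  Every judgment that can be derived with the rules of Figure~\ref{fig:rules} is
  valid.
\end{theorem}

\section{Soundness from invariants}\label{sec:proof}

With the logic in place, we turn to the proof. We first fix notation for
expected values, then prove the invariant lemma, and finally go through the
rules.

\subsection{Expected values}

For $g : \State \to [0,\infty]$, let $\Ex{c}\,g$ be the expected value of $g$
after $c$, as a function of the initial memory (with $0 \cdot \infty = 0$):
\[
  \textstyle (\Ex{c}\,g)(m) = \sum_{m'} \sem{c}(m)(m') \cdot g(m') .
\]
The operator $\Ex{c}$ is monotone and linear, and $\Ex{c}\,1 \le 1$. Exchanging
two sums gives the first equation below, and monotone convergence gives the
second:
\begin{equation}\label{eq:ops}
  \Ex{c;c'}\,g = \Ex{c}(\Ex{c'}\,g), \qquad
  \Ex{w}\,g = \sup\nolimits_n \Ex{w_n}\,g .
\end{equation}
An inequality between functions holds \emph{on $\Phi$} if it holds at each memory
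satisfying $\Phi$. Recall that $\bad\Psi$ is the indicator function of
$\neg\Psi$. Thus $\ahl{c}{\Phi}{\Psi}{\beta}$ is valid exactly when
$\Ex{c}\,\bad\Psi \le \beta$ on $\Phi$.

\subsection{Invariants}

\begin{lemma}\label{lem:inv}
  Let $c$ be a command, let $w = \While{e}{c}$, and let
  $g, h : \State \to [0,\infty]$.
  \begin{enumerate}
  \item[(a)] If $g \le h$ on $\neg e$ and $\Ex{c}\,h \le h$ on $e$, then
    $\Ex{w}\,g \le h$.
  \item[(b)] If $c$ modifies no free variable of $\Phi$, then
    $\Ex{c}\,\bad\Phi \le \bad\Phi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) By~\eqref{eq:ops} it suffices to show $\Ex{w_n}\,g \le h$, by induction on
  $n$. On $\neg e$ we have $\Ex{w_n}\,g = g \le h$. On $e$ we have
  $\Ex{w_0}\,g = 0$ and
  $\Ex{w_{n+1}}\,g = \Ex{c}(\Ex{w_n}\,g) \le \Ex{c}\,h \le h$.

  (b) Unfold all calls and induct on $c$. For an atomic command, $\bad\Phi$ has
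  the same value at every output as at the input. The inequality passes to
  sequences by~\eqref{eq:ops}, to conditionals by cases on the guard, and to
  loops by (a) with $g = h = \bad\Phi$.
\end{proof}

\subsection{Soundness proof}

\begin{proof}[Proof of Theorem~\ref{th:sound}]
  We check that each rule takes valid premises to a valid conclusion.
  \begin{description}
  \item[\rn{Rand}, \rn{Assn}] The premise of \rn{Rand} is the validity of its
    conclusion. The only output of $x \leftarrow e$ from a memory satisfying
    $\Phi[e/x]$ satisfies $\Phi$.

  \item[\rn{Weak}, \rn{And}, \rn{False}] At a fixed initial memory, these say
    that probability is monotone, subadditive and at most $1$, respectively.

  \item[\rn{Or}, \rn{If}] The initial memory satisfies the precondition of one
    of the two premises. From that memory, the commands of this premise and of
    the conclusion have the same output distribution.

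  \item[\rn{Seq}] We have $\Ex{c'}\,\bad{\Phi''} \le \bad{\Phi'} + \beta'$
    everywhere: on $\Phi'$ by the second premise, and elsewhere because the left
    side is at most $1$. So on $\Phi$,
    \[
      \Ex{c;c'}\,\bad{\Phi''} \le \Ex{c}\,\bad{\Phi'} + \beta'
      \le \beta + \beta' .
    \]

  \item[\rn{Frame}] By Lemma~\ref{lem:inv}(b),
    $\Ex{c}\,\bad\Phi \le \bad\Phi = 0$ on $\Phi$.

  \item[\rn{While}] Let $g = \bad{\Phi \land \neg e}$ and
    $h = \min(1, \bad\Phi + \beta e_v)$. On $\neg e$ we have
    $g = \bad\Phi \le h$. On $e$ we need $\Ex{c}\,h \le h$. Since
    $\Ex{c}\,h \le 1$, only memories satisfying $\Phi \land e$ are in question.
    There the premises say that $e_v \ge 1$ and that $e_v$ is smaller by at least
    $1$ in every output, so
    \begin{equation}\label{eq:step}
      \Ex{c}\,h \le \Ex{c}\,\bad\Phi + \beta\,\Ex{c}\,e_v
      \le \beta + \beta(e_v - 1) = \beta e_v .
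    \end{equation}
    Hence $\Ex{c}\,h \le \min(1, \beta e_v) = h$. Lemma~\ref{lem:inv}(a) now
    gives $\Ex{w}\,g \le h$, and $h \le k\beta$ on $\Phi \land e_v \le k$.

  \item[\rn{Skip}, \rn{Ext}, \rn{Call}] These follow from the cases above.
    \rn{Skip} is an instance of \rn{Frame}. For \rn{Ext}, apply \rn{Frame} to
    $\forall v.\ \Psi[v/x]$, in which $x$ is not free, and weaken the
    postcondition to $\Psi$. For \rn{Call}, weaken the postcondition of the
    premise by~\eqref{eq:side}. Then \rn{Assn} and \rn{Seq}, each used twice,
    give the conclusion for the unfolding
    $\argf \leftarrow e;\ c;\ x \leftarrow r$. \qedhere
  \end{description}
\end{proof}

\subsection{Loops without an iteration bound}

The proof is now complete. Since it does not count iterations, it also applies
to loops that have no worst-case bound.

\begin{proposition}\label{prop:avg}
  Let $V : \State \to [0,\infty)$, and suppose that
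  $\Ex{c}\,\bad\Phi \le \beta$ and $\Ex{c}\,V \le V - 1$ on $\Phi \land e$. Then
  $\Pr_{\sem{\While{e}{c}}(m)}[\neg(\Phi \land \neg e)] \le \beta\, V(m)$ for all
  $m \models \Phi$.
\end{proposition}

\begin{proof}
  Put $V$ in place of $e_v$ in the case \rn{While}. The premises were used only
  to obtain~\eqref{eq:step}, which now holds by hypothesis.
\end{proof}

For example, suppose that a sample from $d(0)$ exceeds $t$ with probability at
most $\beta$, and consider
\[
  \While{b}{\bigl(\Rand{x}{d(0)};\ \mathit{ok} \leftarrow \mathit{ok} \land
  (x \le t);\ \Rand{b}{\mathsf{coin}(1/2)}\bigr)} .
\]
Take $\Phi = \mathit{ok}$, and let $V$ be $2$ when $b$ holds and $0$ otherwise.
If $\mathit{ok}$ holds initially, then it fails at the end with probability at
most $2\beta$, although the loop can run for any number of iterations.

\section{Related work}\label{sec:related}

Reading a probabilistic program as an operator on real-valued functions goes
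back to Kozen~\cite{Kozen85}, and is the basis of the \textsf{pGCL} calculus of
Morgan, McIver and Seidel~\cite{MMS96}. Lemma~\ref{lem:inv}(a) is the familiar
upper-bound rule for loops in that setting, known as Park
induction~\cite{Park69}. Quantities that do not grow on average are also central
to martingale-based program analysis; see, e.g., Chakarov and
Sankaranarayanan~\cite{CS13}. Barthe et al.~\cite{BGGHS16} already suggest
embedding \aHL{} into \textsf{pGCL} as future work. We claim no novelty for these
tools or for the idea of applying them to \aHL, and specialists may well regard
Proposition~\ref{prop:avg} as folklore. Our treatment of the routine rules,
including the reduction of \rn{Call} to \rn{Seq} and \rn{Assn},
follows~\cite{BGGHS16}.

Two later systems are closest in spirit. Aguirre et al.~\cite{ABGGKS21} develop
a union bound logic and a real-valued logic side by side, with largely the same
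rules. They work in a higher-order language where iteration is a fold over a
natural number, and prove soundness using graded liftings on quasi-Borel spaces.
The separation logic Eris~\cite{Eris24} makes the permitted error a resource, and
its soundness rests on a model built in Iris. Our function $h$ can be read as
such an error budget, written as an explicit function of the memory.

There are several other routes to union bound reasoning. Barthe et
al.~\cite{Ellora18} embed \aHL{} into \textsc{Ellora}. This route relies on the
soundness of the host logic, whose assertions describe distributions and whose
loop rules carry closedness or termination conditions. Sato et
al.~\cite{SABGGH19} recover the underlying predicate lifting as a graded
$\top\top$-lifting. Orchard, Wadler and Eades~\cite{OWE20} model a fragment of
\aHL{} with category-graded monads, and Gaboardi et al.~\cite{GKOS21} give a
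categorical semantics to a general graded Hoare logic. Gomes, Baillot and
Gaboardi~\cite{GBG25} encode a propositional variant of \aHL{} in an approximate
guarded Kleene algebra with tests. Smith, Hsu and Albarghouthi~\cite{SHA19} show
that their trace abstraction method captures a restricted class of \aHL{} proofs.

These frameworks offer generality or automation that we do not attempt. For
Theorem~\ref{th:sound} alone, however, one must first establish the framework
and then check the rules against it. In our proof, that first stage consists of
\eqref{eq:ops} and Lemma~\ref{lem:inv}.

\section{Conclusion and perspective}

We have proved \aHL{} sound by folding the index and the variant of a loop into
one real-valued invariant, so that a single induction principle serves both the
loop rule and the frame rule. The real-valued functions stay inside the proof,
and users of the logic still write only first-order assertions. It would be
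interesting to know whether an invariant of the same kind can shorten the
soundness proofs of approximate relational logics.

\appendix

\section{A bit more on procedure calls}\label{app:call}

The proof of Theorem~\ref{th:sound} does not depend on this appendix, which
explains why \eqref{eq:side} is the right reading of \rn{Call}.

Some condition is needed. Let $f$ have body $\Skip$ and return expression $1$,
and let both $\Phi$ and $\Psi$ be $x = 0$. The premise of \rn{Call} is an
instance of \rn{Skip}, so the unrestricted rule derives
\[
  \ahl{x \leftarrow f(0)}{x = 0}{x = 0}{0} .
\]
But the call always ends with $x = 1$. Moreover, no condition on $x$, $r$ and
$\Psi$ that is weaker than \eqref{eq:side} will do.

\begin{proposition}
  Fix $x$, $r$ and $\Psi$. If \rn{Call} preserves validity for every body $c$,
  argument $e$, precondition $\Phi$ and index $\beta$, then \eqref{eq:side}
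  holds.
\end{proposition}

\begin{proof}
  Take $c = \Skip$, $\Phi = \Psi[r/\resf]$ and $\beta = 0$, so that the premise
  is valid, and let $e$ be a fresh variable $y$. The call then runs
  $\argf \leftarrow y;\ x \leftarrow r$. Validity of the conclusion says that the
  implication in~\eqref{eq:side} holds after the first assignment, that is, in
  every memory where $\argf = y$. Since $y$ does not occur in the implication, it
  holds in all memories.
\end{proof}

\end{document}
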